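# A short proof of generic super-exponential stability of elliptic equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niederman proved that an elliptic equilibrium of a real-analytic Hamiltonian becomes super-exponentially stable after adding almost any power series in the actions. We give a short, self-contained proof, with a doubly exponential stability time. It uses neither steepness nor quantitative Morse–Sard theory. They are replaced by conservation of energy, an explicit interpolation formula and a count of parameters.

## 1. Introduction

### 1.1. Statement

Write $z=(x,y)\in\mathbb R^{2n}$, $I_j=(x_j^2+y_j^2)/2$ and $I=(I_1,\dots,I_n)$. We consider real-analytic Hamiltonians near the origin of the form
$$H(z)=\omega\cdot I+O(|z|^3),\qquad \omega\in\mathbb R^n. \tag{1}$$

Let $\mathcal P_j$ be the space of real homogeneous polynomials of degree $j$ in $n$ variables, with the Bombieri norm $\|\sum p_\alpha I^\alpha\|^2=\sum p_\alpha^2\,\alpha!/j!$. The *Hilbert brick* is the set of series $P=\sum_{j\ge1}P_j$ with $P_j\in\mathcal P_j$ and $\|P_j\|\le1$. It carries the product $\mu$ of the normalised Lebesgue measures on these unit balls. By Cauchy–Schwarz, $|P_j(I)|\le|I|^j$, so $P(I(z))$ is holomorphic on the unit ball of $\mathbb C^{2n}$.

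Niederman's main theorem [Ni2, Theorem 2.1 of the arXiv version] states the following. For every $H$ and $\mu$-almost every $P$, there are $b,C_1,C_2,C_3>0$ such that, for small $\rho$, every solution of $H+P(I)$ with $|I(0)|<\rho$ satisfies
$$|I(t)-I(0)|<C_1\rho\qquad\text{for } |t|<\exp\big(C_2\,\rho^{-C_3|\ln\rho|^{b}}\big). \tag{2}$$
We prove it in a stronger form.

**Theorem 1.** *Let $H$ be as in (1), with $\omega$ arbitrary. For $\mu$-almost every $P$ and all sufficiently small $\rho>0$, every solution of $H+P(I)$ with $|I(0)|<\rho$ exists and satisfies*
$$|I(t)-I(0)|\le C\rho^{5/4}\qquad\text{for } |t|\le\exp\exp(\rho^{-a}). \tag{3}$$
*Here $a=1/(24n+24)$, and $C$ depends only on $n$.*

For small $\rho$, (3) implies (2) with any prescribed positive constants $b,C_1,C_2,C_3$.

The only result of Hamiltonian perturbation theory that we quote is the classical, purely algebraic one below [Bi], [HZ, Chapter 1].

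**Birkhoff invariants.** Suppose $k\cdot\omega\ne0$ for all $k\in\mathbb Z^n\setminus\{0\}$. For each $\ell$ there is a local analytic symplectic map $\Phi=\mathrm{id}+O(|z|^2)$ with
$$H\circ\Phi=(B_1+\dots+B_\ell)(I)+O(|z|^{2\ell+1}),\qquad B_j\in\mathcal P_j .$$
The $B_j=B_j(H)$ do not depend on $\Phi$ or $\ell$. Their coefficients are polynomials in finitely many Taylor coefficients of $H$ and finitely many of the numbers $1/(k\cdot\omega)$.

Throughout the paper,
$$N=(n+1)^2,\qquad m=2N-1 .$$
Theorem 1 follows quickly from a deterministic statement.

**Theorem 2.** *There is a non-zero polynomial $\Delta$ on $\mathcal P_2\times\dots\times\mathcal P_m$, depending only on $n$, with the following property. Let $H$ be as in (1). Suppose that, for some $\gamma\in(0,1]$ and $\tau\ge0$,*
$$|k\cdot\omega|\ge\gamma|k|^{-\tau}\qquad(k\in\mathbb Z^n\setminus\{0\}), \tag{4}$$
*and that $\Delta(B_2,\dots,B_m)\neq0$. Then, for small $\rho$, every solution of $H$ with $|I(0)|<\rho$ satisfies (3), with $a=1/(16n+8\tau+24)$ and $C=C(n)$.*

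### 1.2. Previous proofs

Morbidelli and Giorgilli [MG] discovered that applying Nekhoroshev's theorem [Ne2] after a Birkhoff normalisation gives doubly exponential stability. They assumed convexity. Bounemoura [Bo] replaced convexity by a generic condition on the whole formal Birkhoff series. Two routes to (2) are known.

* Niederman [Ni2] uses quantitative Birkhoff estimates [GDFGS] and the generic Nekhoroshev theory of [Ni1, BN], which rests on Yomdin's quantitative Morse–Sard theory. He then estimates the distortion of $\mu$ under the Birkhoff map at every order.

* Bounemoura, Fayad and Niederman [BFN1, BFN2] obtain the best known time, $\exp\exp(c\rho^{-1/(2\tau+2)})$, under (4) and a generic condition on a finite jet of $H$. They use quantitative Birkhoff estimates, a Nekhoroshev theorem for steep equilibria (the subject of [BFN2]), and Nekhoroshev's theorem on the genericity of steepness [Ne1]. This last theorem is itself difficult. Its modern proof by Barbieri [Ba] uses Yomdin's analytic reparametrisation of semi-algebraic sets and delicate codimension estimates.

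### 1.3. What is new

The contribution of this paper is the proof, which uses none of those inputs. Our exponent $a$ is smaller than that of [BFN1], and we use a longer jet. Neither point matters for (2).

The new idea is in Section 2. An orbit that drifts along a resonance has its actions close to an affine subspace, and close to critical points of the restriction of the integrable Hamiltonian to that subspace. *By conservation of energy, these critical points are also almost on the same level.* Having $N$ critical points is no constraint on a function. Having them on a prescribed level imposes $N$ conditions, which for our $N$ is more than the choice of subspace can absorb. Hermite interpolation justifies this count and also makes it quantitative. This replaces the whole theory of generic steepness.

There are two further economies. One crude averaging lemma (Section 3) provides both the Birkhoff step and the resonant normal forms. The geometric part (Section 4) reduces to the fact that $\mathbb R^n$ has no strictly decreasing chain of $n+2$ subspaces.

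The remaining ideas are borrowed, although we prove everything we use. The two-stage strategy is from [MG], the use of a finite jet is from [BFN1], and the triangular form of the Birkhoff map is from [Ni2]. The averaging iteration is the standard one [Nei, Pö], with Fourier series in Cartesian coordinates as in [FGB]. Lowering the multiplicity of a resonance is Nekhoroshev's mechanism [Ne2], and we follow it along a single orbit as in [BN]. Conservation of energy is a classical tool in the convex case [Pö]. Interpolation is used in prevalence arguments in [KH], and our count is in the spirit of multijet transversality.

### 1.4. Notation

The norm $|\cdot|$ is Euclidean or Hermitian, and the dot product is bilinear. We write $\Pi_\Lambda$ for the orthogonal projection onto a linear subspace $\Lambda\subset\mathbb R^n$. A holomorphic map $F$ is *real* if $F(\bar z)=\overline{F(z)}$. We put $X_G=(\partial_yG,-\partial_xG)$ and $\{F,G\}=dF(X_G)$. The letter $C$ denotes constants that may change from line to line. We have
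$$|I(z)-I(z')|\le\tfrac12|z+z'|\,|z-z'|\quad(z,z'\in\mathbb C^{2n}),\qquad |z|^2\le2\sqrt n\,|I(z)|\quad(z\in\mathbb R^{2n}). \tag{5}$$

## 2. The generic condition

Let $\mathcal V$ be the space of real polynomials of degree at most $m$ on $\mathbb R^n$. Given distinct points $v_1,\dots,v_N\in\mathbb R^n$, numbers $a_i$ and vectors $b_i$, put
$$\ell_i(v)=\prod_{j\ne i}\frac{|v-v_j|^2}{|v_i-v_j|^2},\qquad U(v)=\sum_{i=1}^N\ell_i(v)\Big[a_i+\big(b_i-a_i\nabla\ell_i(v_i)\big)\cdot(v-v_i)\Big]. \tag{6}$$
Then $U\in\mathcal V$, $U(v_i)=a_i$ and $\nabla U(v_i)=b_i$. If the points lie in the unit ball at mutual distances at least $1/(2N)$, the coefficients of $U$ are bounded by $C(n)\max_i(|a_i|+|b_i|)$.

Call $q\in\mathcal V$ *degenerate* if there are a linear subspace $\Lambda$ and distinct points $v_1,\dots,v_N\in\Lambda$ with
$$q(v_i)=0,\qquad \Pi_\Lambda\nabla q(v_i)=0\qquad(1\le i\le N).$$

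**Lemma 3.** *There is a non-zero polynomial $\Delta(q)$, involving only the coefficients of the terms of $q$ of degrees $2,\dots,m$, that vanishes at every degenerate $q$.*

*Proof.* Let $\nu=\dim\mathcal V$, let $q$ be degenerate, and let $d=\dim\Lambda\ge1$. Write $\Lambda=E\,\mathbb R^d$ with an $n\times d$ matrix $E$, and write $v_i=Es_i$. The conditions
$$q(Es_i)=0,\qquad E^{\mathsf T}\nabla q(Es_i)=0$$
are $N(d+1)$ linear equations for the coefficients of $q$. Their matrix is polynomial in $(E,s_1,\dots,s_N)$. By (6) the equations are independent, so some maximal minor is non-zero.

Cramer's rule now expresses $q$ as a rational function of $E$, the $s_i$, and $\nu-N(d+1)$ of its own coefficients. This rational function depends only on $d$ and the choice of minor. The number of its variables is
$$nd+Nd+\nu-N(d+1)\le\nu+n^2-N<\nu-n-1 .$$

There are $\nu-n-1$ monomials of degrees $2,\dots,m$. Their coefficients in $q$ are thus given by rational functions that outnumber their variables, and such functions satisfy a non-trivial polynomial relation. Let $\Delta$ be the product of these relations over the finitely many choices of $d$ and of the minor. ∎

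This is the polynomial of Theorem 2. For a function $h$, let $T_Jh\in\mathcal V$ be the Taylor polynomial of degree $m$ of $v\mapsto h(J+v)-h(J)$ at $v=0$.

**Lemma 4.** *Let $0<r\le1/2$. Let $h$ be a smooth real function on the ball $|I-J|<r$ of $\mathbb R^n$, with partial derivatives of orders $1,\dots,2N$ bounded by $M$. Suppose there are a linear subspace $\Lambda$ and points $J_1,\dots,J_N$ with $|J_i-J|=(i-1)r/N$ such that, for every $i$,*
$$\operatorname{dist}(J_i-J,\Lambda)\le r^{2N},\qquad |h(J_i)-h(J)|\le r^{2N},\qquad|\Pi_\Lambda\nabla h(J_i)|\le r^{2N}. \tag{7}$$
*Then $|\Delta(T_Jh)|\le Cr$, with $C=C(n,M)$.*

*Proof.* Put $T=T_Jh$ and $v_i=\Pi_\Lambda(J_i-J)$, so that $|J+v_i-J_i|\le r^{2N}$. The points $v_i/r$ lie in the unit ball, at mutual distances at least $1/N-2r^{2N-1}\ge1/(2N)$. By (7) and Taylor's formula, the quantities
$$a_i=T(v_i),\qquad b_i=r\,\Pi_\Lambda\nabla T(v_i)$$
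are bounded by $Cr^{2N}$.

Let $U$ be the interpolant (6) of these data at the points $v_i/r$. Then $q(v)=T(v)-U(v/r)$ is degenerate, so $\Delta(q)=0$. The coefficients of $T-q$ are bounded by $Cr^{2N-m}=Cr$, and $\Delta$ is Lipschitz on bounded sets. ∎

## 3. Averaging

In the unitary coordinates $\xi_j=(x_j+iy_j)/\sqrt2$, $\eta_j=(x_j-iy_j)/\sqrt2$ on $\mathbb C^{2n}$, we have $I_j=\xi_j\eta_j$. The time-one map of the Hamiltonian $\theta\cdot I$ is
$$S_\theta:(\xi_j,\eta_j)\mapsto(e^{-i\theta_j}\xi_j,\;e^{i\theta_j}\eta_j).$$
For complex $\theta$, it preserves $I$ and satisfies $|S_\theta z|\le e^{|\operatorname{Im}\theta|}|z|$.

Fix $J\in\mathbb R^n$ and $0<r\le R\le1/4$. For $1\le\sigma\le4$ put
$$D_\sigma=\{z\in\mathbb C^{2n}:\ |z|<\sigma R,\ \ |I(z)-J|<\sigma r\},$$
and let $|\cdot|_\sigma$ be the supremum norm on $D_\sigma$. A holomorphic function $F$ on $D_\sigma$ has a Fourier expansion
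$$F=\sum_{k\in\mathbb Z^n}F_k,\qquad F_k(z)=(2\pi)^{-n}\int_{\mathbb T^n}F(S_\theta z)e^{-ik\cdot\theta}\,d\theta .$$
We have $|F_k|_\sigma\le|F|_\sigma$ and $\{F_k,h(I)\}=i\,(k\cdot\nabla h(I))\,F_k$.

Let $z\in D_{\sigma-\beta}$ with $\beta>0$. By (5), the closed ball of radius $\beta r$ about $z$ lies in $D_\sigma$. Also $S_\theta z\in D_\sigma$ whenever $|\operatorname{Im}\theta|\le\beta/4$. Cauchy's inequality and a shift of the contour in $\theta$ therefore give
$$|dF|_{\sigma-\beta}=|X_F|_{\sigma-\beta}\le\frac{|F|_\sigma}{\beta r},\qquad|F_k|_{\sigma-\beta}\le e^{-\beta|k|/4}\,|F|_\sigma. \tag{8}$$

**Lemma 5.** *Let $L\ge L_0(n)$ be an integer, let $0<\delta\le1$, and let $\Lambda\subset\mathbb R^n$ be a linear subspace. Let $h$ be real holomorphic on the complex ball $|I-J|<4r$, and suppose that on this ball*
$$|k\cdot\nabla h|\ge\delta\qquad\text{for all }k\in\mathbb Z^n\setminus\Lambda\text{ with }|k|\le L^2 .$$
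*Let $f$ be real holomorphic on $D_4$, with $|f|_4\le\varepsilon$ and*
$$\kappa:=\frac{L^{4n+3}\,\varepsilon}{r^2\delta}\le1 .$$

*(a) There are a real holomorphic symplectic map $\Psi:D_2\to D_3$ and real holomorphic functions $g,f_*$ on $D_3$ such that*
$$h(I)+f=(h(I)+g+f_*)\circ\Psi,\qquad|\Psi-\mathrm{id}|_2\le\kappa r,\qquad|g|_3\le2\varepsilon,\qquad|f_*|_3\le2^{-L}\varepsilon,$$
*and $g\circ S_\theta=g$ for all $\theta\in\Lambda^\perp$.*

*(b) If a real solution of $h(I)+f$ stays in $D_1$ during a time interval of length at most $2^L$, then $\Pi_{\Lambda^\perp}I$ changes by at most $3\kappa r$ on that interval.*

*(c) If $J=0$ and $f=O(|z|^3)$, then $\Psi=\mathrm{id}+O(|z|^2)$ and $f_*=O(|z|^{L+3})$.*

*Proof.* In this proof $C$ depends only on $n$, and $L$ is large in terms of $n$.

(a) Put $\beta=1/(2L)$ and $\varepsilon_j=2^{-j}\varepsilon$. Starting from $g_0=0$ and $f_0=f$, we construct real Hamiltonians $H_j=h(I)+g_j+f_j$ on $D_{4-j/L}$, for $0\le j\le L$. They will satisfy
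$$|g_j|\le2\varepsilon-2\varepsilon_j,\qquad|f_j|\le\varepsilon_j,\qquad g_j\circ S_\theta=g_j\quad(\theta\in\Lambda^\perp).$$

Given $H_j$ with $j<L$, put $\sigma=4-j/L$ and $F=f_j$. Split $F=\bar F+F^<+F^>$. Here $\bar F$ collects the modes $k\in\Lambda$, $F^<$ the other modes with $|k|\le L^2$, and $F^>$ the rest.

The function $\bar F$ is the average of $F\circ S_\theta$ over the closure of the image of $\Lambda^\perp$ in $\mathbb T^n$. Hence $|\bar F|_\sigma\le\varepsilon_j$, and $g_{j+1}=g_j+\bar F$ has the required properties. Counting modes and using (8), we get
$$|F^<|_\sigma\le CL^{2n}\varepsilon_j,\qquad|F^>|_{\sigma-\beta}\le\varepsilon_j\sum_{|k|>L^2}e^{-|k|/(8L)}\le\varepsilon_j/4 .$$

The real function
$$\chi=\sum_{k\notin\Lambda,\ |k|\le L^2}\frac{F_k}{i\,k\cdot\nabla h(I)}$$
satisfies $\{h(I),\chi\}=-F^<$ and $|\chi|_\sigma\le CL^{2n}\varepsilon_j/\delta$. By (8),
$$|X_\chi|_{\sigma-\beta}\le d_j:=C\,2^{-j}L^{-2n-2}\kappa r<\beta r .$$
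So for $|t|\le1$ the flow $\phi_j^t$ of $X_\chi$ maps $D_{\sigma-2\beta}$ into $D_{\sigma-\beta}$. By (8) again, every holomorphic $G$ on $D_\sigma$ satisfies
$$|G\circ\phi_j^t-G|_{\sigma-2\beta}\le\frac{d_j}{\beta r}|G|_\sigma\le C\,2^{-j}L^{-2n-1}|G|_\sigma. \tag{9}$$

Since $h(I)\circ\phi_j^1=h(I)-\int_0^1F^<\circ\phi_j^t\,dt$, we have $H_{j+1}:=H_j\circ\phi_j^1=h(I)+g_{j+1}+f_{j+1}$, where
$$f_{j+1}=F^>+\big[(g_j+F)\circ\phi_j^1-(g_j+F)\big]-\int_0^1\big[F^<\circ\phi_j^t-F^<\big]\,dt. \tag{10}$$
By (9), $|f_{j+1}|_{\sigma-2\beta}\le\varepsilon_j/4+C\varepsilon_j/L\le\varepsilon_{j+1}$. This completes the induction.

Take $g=g_L$, $f_*=f_L$ and $\Psi=\phi_{L-1}^{-1}\circ\dots\circ\phi_0^{-1}$. The $j$-th vector field is bounded by $d_j$ on $D_3$, and $\sum_j d_j\le\kappa r\le r$. So $\Psi$ is defined on $D_2$, takes values in $D_3$, and moves points by at most $\kappa r$.

(b) The curve $w(t)=\Psi(z(t))$ lies in $D_2$ and is a solution of $h(I)+g+f_*$. For a unit vector $e\in\Lambda^\perp$, the function $e\cdot I$ Poisson-commutes with $h(I)+g$. Hence, by (8),
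$$\Big|\frac d{dt}\,e\cdot I(w)\Big|\le|w|\,|X_{f_*}(w)|\le2^{-L}\varepsilon/r\le2^{-L}\kappa r .$$
By (5), $|I(w)-I(z)|\le\kappa r$ at all times. These two bounds give (b).

(c) We show by induction that $g_j=O(|z|^3)$ and $f_j=O(|z|^{j+3})$. The Taylor series of $F_k$ consists of the monomials $\xi^\alpha\eta^{\alpha'}$ of $F$ with $\alpha'-\alpha=k$, and these have degree at least $|k|$. So if $F=O(|z|^{j+3})$, then $\bar F$, $F^<$ and $\chi$ are $O(|z|^{j+3})$, while $F^>=O(|z|^{L^2})$. It follows that $\phi_j^t=\mathrm{id}+O(|z|^{j+2})$. Each of the three terms in (10) is then $O(|z|^{j+4})$. ∎

## 4. Confinement of the actions

Put $A=(5N)^{n+1}$.

**Proposition 6.** *Let $M\ge1$, let $L\ge L_1(n,M)$ be an integer, and let $1/L\le R\le1/4$ and $I_*\in\mathbb R^n$. Assume that:*

* *$h$ is real holomorphic on the complex ball $|I-I_*|<6/L$, with partial derivatives of orders $1,\dots,2N$ bounded by $M$;*
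* *$|\Delta(T_Jh)|\ge1/M$ at every real point $J$ of that ball;*
* *$f$ is real holomorphic on $|z|<4R$, with $|f|\le L^{-A}$.*

*Then a real solution of $h(I)+f$ with $I(0)=I_*$ satisfies $|I(t)-I_*|<2/L$ for $|t|\le2^L$, as long as it stays in $|z|<R$.*

*Proof.* In this proof $C=C(n,M)$.

**Resonant subspaces.** Let $J$ be real with $|J-I_*|\le2/L$, and let $0<r\le1/L$. Define $\Lambda(J,r)$ as the real span of those $k\in\mathbb Z^n$ with $|k|\le L^2$ for which $|k\cdot\nabla h|<r$ somewhere on the complex ball $|I-J|<4r$. By inclusion of balls,
$$\Lambda(J',r')\subset\Lambda(J,r)\qquad\text{if }|J'-J|\le r\text{ and }r'\le r/2. \tag{11}$$
We also have
$$|\Pi_{\Lambda(J,r)}\nabla h(J)|\le CL^{2n}r. \tag{12}$$

To prove (12), choose a basis $k_1,\dots,k_d$ of $\Lambda(J,r)$ among the spanning vectors. Each satisfies $|k_i\cdot\nabla h(J)|\le CL^2r$. Let $k_1^*,\dots,k_d^*$ be the dual basis of $\Lambda(J,r)$. Then $|k_i^*|^2$ is the Gram determinant of the $k_l$ with $l\neq i$, divided by that of all the $k_l$. The denominator is a positive integer, so $|k_i^*|\le L^{2(d-1)}$. The projection in (12) equals $\sum_i(k_i\cdot\nabla h(J))\,k_i^*$, and (12) follows.

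**Descent.** Suppose the proposition fails. Let $t_1$, with $|t_1|\le2^L$, be the first time, forwards or backwards, at which $|I(t)-I_*|=2/L$. Let $\Gamma$ be the curve traced by $I(t)$ between the times $0$ and $t_1$. Define scales
$$r_0=1/L,\qquad r_{j+1}=r_j^{5N},\qquad\text{so that}\quad r_{n+1}=L^{-A}.$$

*Claim. For every $J\in\Gamma$ and $0\le j\le n$, there is $J'\in\Gamma$ with $\Lambda(J',r_{j+1})\subsetneq\Lambda(J,r_j)$.*

Applying the claim for $j=0,\dots,n$ in turn gives a strictly decreasing chain of $n+2$ subspaces of $\mathbb R^n$, which is impossible. It remains to prove the claim.

Put $r=r_j$ and $\Lambda=\Lambda(J,r)$. Note that $L\le1/r$ and $|f|\le r^{5N}$. One endpoint of $\Gamma$ is at distance at least $1/L\ge r$ from $J$. Follow the solution from $J$ towards that endpoint. For $1\le i\le N$, let $J_i$ be the first point met at distance $(i-1)r/N$ from $J$.

By (11), $\Lambda(J_i,r_{j+1})\subset\Lambda$ for every $i$. Suppose that equality holds for every $i$. We check the three inequalities in (7).

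1. Apply Lemma 5 with these $J,r,R,L,\Lambda$, and with $\delta=r$ and $\varepsilon=r^{5N}$. The non-resonance hypothesis holds by the definition of $\Lambda$, and $\kappa\le r^{5N-4n-6}\le r^{2N}$. The solution stays in $D_1$ between $J$ and $J_N$. So part (b) gives $\operatorname{dist}(J_i-J,\Lambda)\le3\kappa r\le r^{2N}$.

2. Conservation of $h(I)+f$ gives $|h(J_i)-h(J)|\le2r^{5N}\le r^{2N}$.

3. Since $\Lambda=\Lambda(J_i,r^{5N})$, (12) gives $|\Pi_\Lambda\nabla h(J_i)|\le CL^{2n}r^{5N}\le r^{2N}$.

Lemma 4 now yields $1/M\le|\Delta(T_Jh)|\le Cr\le C/L$, which is false for large $L$. So one of the inclusions is strict, and the claim is proved. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

Throughout, $\rho$ is sufficiently small in terms of $H$, $\gamma$ and $\tau$. Put
$$R=\rho^{1/4},\qquad L=\big\lfloor R^{-1/(4n+2\tau+4)}\big\rfloor,\qquad L'=\big\lfloor2^{L/A}\big\rfloor .$$
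Since $a<1/(16n+8\tau+16)$, we have
$$2^{L'}\ge\exp\exp(\rho^{-a}),\qquad1/L'\le\rho^2 .$$

**Step 1: an exponentially small remainder.** Apply Lemma 5 to the integrable part $\omega\cdot I$ and the perturbation $H-\omega\cdot I$, with
$$J=0,\qquad r=R,\qquad\Lambda=\{0\},\qquad\delta=\gamma L^{-2\tau},\qquad\varepsilon=O(R^3).$$
Here $D_\sigma$ is simply the ball $|z|<\sigma R$. The lemma applies by (4), and because $\kappa=O(L^{4n+2\tau+3}R)=O(1/L)$.

The resulting $g$ is invariant under every $S_\theta$, so it is a power series in the products $\xi_j\eta_j=I_j$. Write $\omega\cdot I+g=h(I)$. Then
$$H=(h(I)+f_*)\circ\Psi,\qquad|f_*|_3\le2^{-L}\le(L')^{-A}.$$
The function $h$ is real holomorphic on $I(D_3)=\{2\sum_j|I_j|<9R^2\}$, and $|h|=O(R^2)$ there. This set contains the ball $|I|<R^2/\sqrt n$. By Lemma 5(a), (c) and the Schwarz lemma,
$$|\Psi(z)-z|\le|z|^2/R\qquad(|z|<2R). \tag{13}$$

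**Step 2: $h$ satisfies the generic condition uniformly in $\rho$.** Let $B=B_1+\dots+B_{4N}$, a polynomial that does not depend on $\rho$. By Lemma 5(c), $H\circ\Psi^{-1}=h(I)+O(|z|^{L+3})$ near the origin. Since $L\ge8N$, uniqueness of the Birkhoff invariants gives $h-B=O(|I|^{4N+1})$.

Moreover $|h-B|\le1$ on the ball $|I|<R^2/\sqrt n$. By the Schwarz lemma,
$$|h-B|\le\big(\sqrt n\,|I|/R^2\big)^{4N+1}\le C\rho^{2N+1/2}\qquad\text{for }|I|\le3\rho .$$
By Cauchy's inequalities, the derivatives of $h-B$ of order at most $2N$ are $O(\rho^{1/2})$ on the complex ball $|I|\le2\rho$. In particular $T_Jh\to B_1+\dots+B_m$ as $\rho\to0$, uniformly for real $J$ with $|J|\le2\rho$.

Since $\Delta(B_2,\dots,B_m)\neq0$, there is $M$ independent of $\rho$ such that both hypotheses on $h$ in Proposition 6 hold throughout $|I|\le2\rho$.

**Step 3: conclusion.** Let $z(t)$ be a solution of $H$ with $|I(z(0))|<\rho$. Consider any time interval in $[-2^{L'},2^{L'}]$ that contains $0$ and on which $|I(z(t))|\le2\rho$. On it, $w(t)=\Psi(z(t))$ is a solution of $h(I)+f_*$. By (5) and (13), with $C=C(n)$,
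$$|z|,\,|w|\le C\rho^{1/2}<R/2,\qquad|I(w)-I(z)|\le C\rho^{5/4}.$$

Put $I_*=I(w(0))$. The ball $|I-I_*|<6/L'$ lies in $|I|\le2\rho$. So Proposition 6 applies to $h(I)+f_*$, with $L'$ and $R/2$ in place of $L$ and $R$. It gives $|I(w(t))-I_*|<2/L'\le2\rho^2$. Therefore
$$|I(z(t))-I(z(0))|\le C\rho^{5/4}<\rho/2 .$$
Thus $|I(z(t))|$ cannot reach $2\rho$ while $|t|\le2^{L'}$. The solution exists for all these times and satisfies (3). ∎

### Proof of Theorem 1

Write $P_1(I)=\omega'\cdot I$, so that $H+P(I)$ has frequency $\omega+\omega'$. For $k\neq0$, the set of $\omega'$ in the unit ball with $|k\cdot(\omega+\omega')|<\gamma|k|^{-n}$ has measure at most $C\gamma|k|^{-n-1}$. Sum over $k$ and let $\gamma\to0$. This shows that for almost every $P_1$ the frequency satisfies (4), with $\tau=n$ and some $\gamma$. Fix such a $P_1$.

For $j\ge2$, put $H^{(j)}=H+(P_1+\dots+P_{j-1})(I)$. Let $\Phi=\mathrm{id}+O(|z|^2)$ put $H^{(j)}$ in Birkhoff normal form up to an error $O(|z|^{2j+1})$. We have
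$$\sum_{i\ge j}P_i(I\circ\Phi)=P_j(I)+O(|z|^{2j+1}).$$
So the same $\Phi$ normalises $H+P(I)$ to that order, and
$$B_j\big(H+P(I)\big)=P_j+B_j\big(H^{(j)}\big).$$

The last term is a polynomial function of $P_2,\dots,P_{j-1}$. Hence $(P_2,\dots,P_m)\mapsto(B_2,\dots,B_m)$ is a triangular polynomial bijection. It follows that $\Delta(B_2,\dots,B_m)$ is a non-zero polynomial in $(P_2,\dots,P_m)$, and so it vanishes only on a Lebesgue null set.

The quantity $\Delta(B_2,\dots,B_m)$ is a Borel function of $(P_1,\dots,P_m)$ and does not depend on the other $P_j$. By Fubini's theorem, $H+P(I)$ satisfies the hypotheses of Theorem 2 with $\tau=n$ for $\mu$-almost every $P$. This gives (3) with $a=1/(24n+24)$. ∎
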